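\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsfonts}

\newcommand{\pa}{\partial}
\newcommand{\lf}{\mathfrak f}
\newcommand{\La}{\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\STr}{\mathop{\rm STr}}
\newcommand{\ad}{\mathop{\rm ad}}

\begin{document}

\title{Classical Integrable $N=4$, $N=8$ and General Semi-Symmetric Space Sine-Gordon Models with Jump Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lagrangian jump defects are constructed for every semi-symmetric space sine-Gordon model. This class contains the $N=1$ and $N=2$ super sinh-Gordon models, and also the $N=4$ and $N=8$ models obtained by Pohlmeyer reduction of the $AdS_3\times S^3$ and $AdS_5\times S^5$ superstrings. The border functions are read off from a rational Darboux matrix, and the defect equations are shown to be the corresponding B\"acklund transformation frozen at the defect. Energy, momentum, the higher charges and all supercharges remain conserved, and the defect equations are supersymmetric. For $N=1,2,4,8$ a single formula gives a defect with $N$ auxiliary fermions and no auxiliary bosons.
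\end{abstract}

\maketitle

\section{Introduction}

A jump defect joins two copies of an integrable field theory at a point without destroying their conservation laws. In the Lagrangian approach of Bowcock, Corrigan and Zambon \cite{bcz} it is specified by border functions, and its equations of motion form a B\"acklund transformation frozen at that point. Defects with auxiliary bosons were introduced in \cite{cz} and extended to further affine Toda theories in \cite{bb}. The complex sine-Gordon model was treated in \cite{bu}.

Gomes, Ymai and Zimerman \cite{gyz,gyz2} found the border functions of the $N=1$ and $N=2$ super sinh-Gordon models, which involve one and two auxiliary fermions. Higher charges and fused (type II) defects for these models were obtained in \cite{agsz,sagz}. To our knowledge no defect has been constructed for $N>2$.

Both models belong to the family of semi-symmetric space sine-Gordon models \cite{gt,ms,gt2}, which are fermionic extensions of the perturbed gauged WZW models of \cite{bps}. The members of this family associated with $AdS_3\times S^3$ and $AdS_5\times S^5$ have $N=4$ and $N=8$ supersymmetry, realized non-locally \cite{sch,gi,hm}. They contain gauge fields and a Wess-Zumino term, which makes it impractical to look for border functions by an ansatz.

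Here we construct defects for the whole family. We prove the following.
\begin{itemize}
\item[(A)] In every such model, each dressing orbit of rational Darboux matrices defines a defect Lagrangian, and non-trivial orbits always exist. The defect equations are equivalent to the frozen B\"acklund transformation (Sect.~III).
\item[(B)] The local and non-local charges of the bulk hierarchy, including momentum and all supercharges, have conserved modifications. Every bulk supersymmetry extends to the system with the defect (Sect.~IV).
\item[(C)] For $N=1,2,4,8$ there is an explicit one-parameter defect whose only additional fields are $N$ fermions. For $N=1,2$ it is the defect of \cite{gyz} (Sect.~V).
\end{itemize}
As in \cite{gyz,gyz2}, integrability means a Lax representation with its infinite set of conserved charges. We do not study their Poisson brackets.

Several ingredients are borrowed. Dressing orbits are classical \cite{sts,tu}. B\"acklund transformations in gauged WZW variables appear in \cite{ps}, and dressing was applied to the present models in \cite{hm}. Defect charges were derived from a Darboux matrix in \cite{cau}. Our treatment of the Wess-Zumino term follows the description of conformal defects by bi-branes and quasi-Hamiltonian spaces \cite{fsw,sar,kli,amm}. The new step is to take a dressing orbit as the quasi-Hamiltonian space and to find the border functions that couple it to the massive theory with fermions.

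\section{General Formalism - The Bulk Theory}

Let $\lf=\lf_0\oplus\lf_1\oplus\lf_2\oplus\lf_3$ be a real $\mathbb Z_4$-graded Lie superalgebra with odd part $\lf_1\oplus\lf_3$. It carries a non-degenerate invariant form $\ip{\cdot}{\cdot}$ pairing $\lf_j$ with $\lf_{-j}$. Odd generators always have Grassmann-odd coefficients, so that brackets are antisymmetric and the form is symmetric. Let $F$ be a connected complex algebraic supergroup with algebra $\lf\otimes\mathbb C$, to which complex conjugation and the automorphism $\Sigma|_{\lf_j}=i^j$ lift. Let $G$ be the group of real elements fixed by $\Sigma$. Its Lie algebra is $\lf_0$.

Fix a semisimple, non-central element $\La\in\lf_2$ and put
\begin{equation}
\lf^\perp=\ker\ad\La,\qquad \lf^\parallel={\rm im}\ad\La .
\end{equation}
These subspaces are complementary and orthogonal, and $[\lf^\perp,\lf^\parallel]\subset\lf^\parallel$. Let $H$ be the connected group with algebra $\mathfrak h=\lf_0^\perp$. The fields are
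\[
\gamma\in G,\qquad A_\pm\in\mathfrak h,\qquad \psi_\pm=[\La,\chi_\pm],\qquad \chi_\pm\in\lf_{\mp1}^\parallel .
\]
We write $\pa_\pm=\hf(\pa_t\pm\pa_x)$, $D_\pm=\pa_\pm+\ad A_\pm$, $j_\mu=\gamma^{-1}\pa_\mu\gamma$ and
\[
J_\pm=\gamma^{\mp1}\pa_\pm\gamma^{\pm1}+\gamma^{\mp1}A_\pm\gamma^{\pm1}.
\]
The Lagrangian density \cite{gt,gt2}, with vector gauging, is given by
\begin{align}
\hf{\cal L}={}&\hf\ip{j_+}{j_-}+\varpi(\pa_+\gamma,\pa_-\gamma)+\ip{A_+}{\pa_-\gamma\gamma^{-1}}-\ip{A_-}{J_+-A_+}\nonumber\\
&+\ip{\La}{\gamma^{-1}\La\gamma}+\ip{\psi_+}{\gamma^{-1}\psi_-\gamma}-\hf\ip{\chi_+}{D_-\psi_+}-\hf\ip{\chi_-}{D_+\psi_-}.\label{bulk}
\end{align}
Here $\varpi$ is a local primitive of the bi-invariant three-form $\eta(u,v,w)=-\hf\ip{u}{[v,w]}$. We write $\eta(g)$ and $\varpi(g)$ for pull-backs by a group-valued map $g$. The Polyakov-Wiegmann identity \cite{pw} reads
\begin{equation}
\eta(gh)=\eta(g)+\eta(h)+d\,\Pi(g,h),\qquad \Pi(g,h)=\hf\langle g^{-1}dg\wedge dh\,h^{-1}\rangle,\label{pw}
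\end{equation}
where $\langle a\wedge b\rangle(\delta,\delta')=\ip{a(\delta)}{b(\delta')}-\ip{a(\delta')}{b(\delta)}$.

The Lax pair is $\pa_\pm+L_\pm$, with
\begin{equation}
L_+=J_++z\psi_+-z^2\La,\qquad L_-=A_-+\gamma^{-1}(z^{-1}\psi_--z^{-2}\La)\gamma .\label{lax}
\end{equation}
Its curvature is $\pa_+L_--\pa_-L_++[L_+,L_-]=zE_1+E_0+z^{-1}E_{-1}$, where
\begin{gather*}
E_1=-D_-\psi_+-[\La,\gamma^{-1}\psi_-\gamma],\qquad \gamma E_{-1}\gamma^{-1}=D_+\psi_-+[\La,\gamma\psi_+\gamma^{-1}],\\
E_0=\pa_+A_--D_-J_++[\psi_+,\gamma^{-1}\psi_-\gamma]+[\La,\gamma^{-1}\La\gamma].
\end{gather*}
The gauge transform $\tilde L_\pm=\gamma L_\pm\gamma^{-1}-\pa_\pm\gamma\gamma^{-1}$ has the form (\ref{lax}) with $z\to z^{-1}$, $\gamma\to\gamma^{-1}$ and $+\leftrightarrow-$. Every statement about $L$ at $z=\infty$ therefore has a mirror statement about $\tilde L$ at $z=0$.

To vary (\ref{bulk}), put $v=\gamma^{-1}\delta\gamma$. We use $\delta j_\mu=\pa_\mu v+[j_\mu,v]$, the flatness of $j$, and
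\[
\delta\,\varpi(\pa_+,\pa_-)=\eta(v,j_+,j_-)+\pa_+\varpi(\delta,\pa_-)-\pa_-\varpi(\delta,\pa_+).
\]
Up to a time derivative the result is
\begin{equation}
\hf\delta{\cal L}=\ip{v}{E_0}+\ip{\delta\chi_+}{E_1}-\ip{\delta\chi_-}{\gamma E_{-1}\gamma^{-1}}-\ip{\delta A_-}{C_+}-\ip{\delta A_+}{C_-}-\hf\pa_x\Theta ,\label{var}
\end{equation}
where
\begin{align}
C_\pm&=\big(J_\pm-A_\pm+\hf[\psi_\pm,\chi_\pm]\big)^\perp,\\
\Theta&=\ip{v}{\ell-\hf j_t}-\varpi(\delta,\pa_t)+\hf\ip{\psi_+}{\delta\chi_+}-\hf\ip{\psi_-}{\delta\chi_-},\label{Theta}
\end{align}
and $\ell=J_++A_-$ is the $z^0$ coefficient of $L_t=L_++L_-$. The bulk equations are thus zero curvature together with $C_\pm=0$.

They imply that $A$ is flat. Indeed, $E_1=0$ gives $D_-\chi_+=-(\gamma^{-1}\psi_-\gamma)^\parallel$, and hence $\hf D_-[\psi_+,\chi_+]^\perp=-[\psi_+,\gamma^{-1}\psi_-\gamma]^\perp$. With $C_+=0$, the equation $E_0^\perp=0$ becomes $[D_+,D_-]=0$.

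We shall need the following observation. Let
\[
V_p=-z^2\La+z[\La,\chi_p]+n_p+O(z^{-1}),\qquad p=1,2,
\]
satisfy $V_2=K^{-1}V_1K+O(z^{-1})$ for some $K=1+O(z^{-1})$. Then
\begin{equation}
\big(n_1+\hf[[\La,\chi_1],\chi_1]\big)^\perp=\big(n_2+\hf[[\La,\chi_2],\chi_2]\big)^\perp.\label{inv}
\end{equation}
To see this, note that $e^{-\chi_p/z}V_pe^{\chi_p/z}=-z^2\La+n_p+\hf[[\La,\chi_p],\chi_p]+O(z^{-1})$. These two series are related by conjugation with some $\exp(k_1z^{-1}+k_2z^{-2}+\cdots)$. The order $z$ forces $[\La,k_1]=0$, and the terms of order $z^0$ then differ by $[k_2,\La]\in\lf^\parallel$.

\section{Border Functions and the B\"acklund Transformation}

We now take two copies of (\ref{bulk}), labelled $p=1$ for $x<0$ and $p=2$ for $x>0$, and consider
\begin{equation}
\theta(-x){\cal L}_1+\theta(x){\cal L}_2+\delta(x){\cal L}_D .\label{total}
\end{equation}

\subsection{The defect variables}

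Let $S\subset\mathbb C\setminus\{0\}$ be a finite set invariant under $z\to iz$ and $z\to\bar z$. All algebra-valued and group-valued functions of $z$ below obey
\begin{equation}
X(iz)=\Sigma X(z),\qquad X(\bar z)=\overline{X(z)} .\label{sym}
\end{equation}
A \emph{seed} is a rational $F$-valued function $K_0(z)$, regular outside $S$, with $K_0(\infty)=1$.

Non-trivial seeds exist in every model. The Zariski closure of $\exp(\mathbb C\La)$ is a torus, stable under conjugation, on which $\Sigma$ acts by inversion. It has a cocharacter $\mu$ with $\ad\mu\ne0$, and for $z_0^4\notin\mathbb R$ we may take
\begin{equation}
K_0=\Big(\frac{z^2-z_0^2}{z^2+z_0^2}\Big)^{\mu}\Big(\frac{z^2-\bar z_0^2}{z^2+\bar z_0^2}\Big)^{\bar\mu}.\label{seed}
\end{equation}

Let $\cal F$ be the identity component of the group of germs at $S$ of holomorphic $F$-valued functions, and let $\mathfrak L$ be its Lie algebra. Consider those
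\begin{equation}
K=aK_0b^{-1},\qquad a,b\in{\cal F},\label{orbit}
\end{equation}
which extend to rational functions, regular outside $S$, with $K(\infty)=1$. By Liouville's theorem $b$ determines $a$.

The existence of $a$ is an open condition on $b$. Indeed, for $b'$ near $1$ the loop $Kb'^{-1}K^{-1}$ is near $1$ on small circles around $S$. It therefore has a unique Birkhoff factorization $a'^{-1}k$, with $a'$ holomorphic inside, $k$ holomorphic outside and $k(\infty)=1$ \cite{seg}. Then $kK=a'Kb'^{-1}$ is again of the required form, and (\ref{sym}) follows from uniqueness.

Moreover, $K$ depends only on the class of $b$ modulo ${\cal F}\cap K_0^{-1}{\cal F}K_0$, a subgroup containing all germs equal to $1$ to sufficiently high order. The $K$'s thus form an open subset of a finite-dimensional homogeneous superspace. We call its component $M$ through $K_0$ the \emph{dressing orbit}. It is invariant under conjugation by the identity component of $G$. Its tangent vectors are
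\begin{equation}
\delta K=XK-KY,\qquad X,Y\in\mathfrak L,\label{tan}
\end{equation}
where $Y$ is arbitrary and $X$ is fixed by requiring $\delta KK^{-1}$ to be rational, regular outside $S$ and zero at $\infty$.

The defect carries a variable $K(t)\in M$, tied to the bulk fields at $x=0$ by
\begin{equation}
\gamma_2=\gamma_1\kappa,\qquad \kappa=K|_{z=0}\in G .\label{glue}
\end{equation}
The element $h_0=K_0(0)$ need not lie in the identity component of $G$. For (\ref{seed}) and for the seed of Sect.~V it commutes with $\La$ and $\mathfrak h$. The substitution
\begin{equation}
(\gamma_2,\psi_{2-})\to(h_0\gamma_2,\,h_0\psi_{2-}h_0^{-1})\label{subst}
\end{equation}
then preserves (\ref{bulk}) and (\ref{lax}), so the two sides carry the same model.

\subsection{The defect Lagrangian}

For meromorphic germs define $(U,V)=\sum_{s\in S}{\rm res}_s\ip{U}{V}\,dz/z$. This pairing vanishes on $\mathfrak L\times\mathfrak L$. If $U$ and $V$ are rational with poles in $S\cup\{0,\infty\}$, then
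\begin{equation}
(U,V)=[\ip UV]_\infty-[\ip UV]_0 ,\label{res}
\end{equation}
where $[\,\cdot\,]_\infty$ and $[\,\cdot\,]_0$ are the $z^0$ coefficients at $\infty$ and at $0$. For two tangent vectors (\ref{tan}) put
\[
\omega(\delta,\delta')=\hf(X',KYK^{-1})-\hf(X,KY'K^{-1}).
\]
By (\ref{res}), the sum of the two pairings appearing here is $-(\delta KK^{-1},\delta'KK^{-1})=\ip{\kappa^{-1}\delta\kappa}{\kappa^{-1}\delta'\kappa}$. Hence
\begin{equation}
\omega(\delta,\delta')=(Y,K^{-1}\delta'K)-\hf\ip{\kappa^{-1}\delta\kappa}{\kappa^{-1}\delta'\kappa}.\label{om}
\end{equation}
This formula and antisymmetry show that $\omega$ does not depend on the choice of $X,Y,X',Y'$. It is therefore a two-form on $M$.

In the parametrization (\ref{orbit}) we have $X=\delta a\,a^{-1}$ and $Y=\delta b\,b^{-1}$, so $\omega$ is the sum of the residues at $S$ of $\Pi(a,K_0b^{-1})\,dz/z$. Apply (\ref{pw}) to the product $a\cdot K_0b^{-1}$ and take residues. The forms $\eta(a)$ and $\eta(K_0b^{-1})=\eta(b^{-1})$ are regular on $S$, while $\eta(K)$ contributes $-\eta(\kappa)$. Thus
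\begin{equation}
d\omega=-\eta(\kappa).\label{dom}
\end{equation}
By (\ref{pw}) and (\ref{glue}), the two-form on the right of
\begin{equation}
d\alpha=\omega-\Pi(\gamma_1,\kappa)+\varpi(\gamma_2)-\varpi(\gamma_1)\label{alpha}
\end{equation}
is closed, and this equation defines a one-form $\alpha$ on $G\times M$. Like $\varpi$, it is defined locally. The equations of motion will not depend on the choice of either primitive.

The function $\tilde K=\gamma_1K\gamma_2^{-1}$ equals $1$ at $z=0$. Expand
\begin{equation}
K=\exp(z^{-1}\nu_++z^{-2}\beta_++\cdots),\qquad \tilde K=\exp(z\nu_-+z^2\beta_-+\cdots).
\end{equation}
We propose the defect Lagrangian and border functions
\begin{align}
{\cal L}_D&=\alpha(\pa_t)+B_+-B_-,\label{LD}\\
B_\pm&=\ip{\La}{\beta_\pm}-\hf\ip{\psi_{1\pm}+\psi_{2\pm}}{\nu_\pm}-\hf\ip{\psi_{1\pm}}{\chi_{2\pm}},\label{B}
\end{align}
and claim that \emph{the Euler-Lagrange equations of (\ref{total}) at $x=0$ are equivalent to}
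\begin{equation}
\pa_tK=KL_{2t}-L_{1t}K\qquad\text{for all }z.\label{darboux}
\end{equation}

\subsection{The defect equations}

Let $R=K^{-1}\pa_tK+K^{-1}L_{1t}K-L_{2t}$. This is a rational function with poles in $S\cup\{0,\infty\}$, and $\gamma_2R\gamma_2^{-1}$ is the same expression in $\tilde K$ and $\tilde L_{pt}$. The double poles at $\infty$ and $0$ cancel, leaving
\begin{equation}
R=zr_++O(1),\qquad \gamma_2R\gamma_2^{-1}=z^{-1}r_-+O(1),\qquad r_\pm=\psi_{1\pm}-\psi_{2\pm}-[\La,\nu_\pm],\label{r}
\end{equation}
respectively. By (\ref{var}), the variation of the action at $x=0$ is $\int dt\,(\Theta_2-\Theta_1+\delta{\cal L}_D)$. We compute it in three steps.

First, $\delta KK^{-1}=z^{-1}\delta\nu_++z^{-2}(\delta\beta_++\hf[\nu_+,\delta\nu_+])+\cdots$, so that
\[
[\ip{\delta KK^{-1}}{L_{1t}}]_\infty=\ip{\delta\nu_+}{\psi_{1+}-\hf[\La,\nu_+]}-\delta\ip{\La}{\beta_+}.
\]
Varying (\ref{B}) and using $\psi=[\La,\chi]$, we obtain
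\begin{equation}
\hf\ip{\psi_{2+}}{\delta\chi_{2+}}-\hf\ip{\psi_{1+}}{\delta\chi_{1+}}+\delta B_+=-[\ip{\delta KK^{-1}}{L_{1t}}]_\infty-\rho_+ ,\label{plus}
\end{equation}
where $\rho_\pm=\hf\ip{r_\pm}{\delta(\chi_{1\pm}+\chi_{2\pm}-\nu_\pm)}$. The mirror identity is
\begin{equation}
\hf\ip{\psi_{2-}}{\delta\chi_{2-}}-\hf\ip{\psi_{1-}}{\delta\chi_{1-}}+\delta B_-=-[\ip{\delta\tilde K\tilde K^{-1}}{\tilde L_{1t}}]_0-\rho_- .\label{minus}
\end{equation}

Second, put $v_\kappa=\kappa^{-1}\delta\kappa$ and $j_\kappa=\kappa^{-1}\pa_t\kappa$. The function
\[
\gamma_1^{-1}\delta\tilde K\tilde K^{-1}\gamma_1=v_1+\delta KK^{-1}-Kv_2K^{-1}
\]
vanishes at $z=0$, so the term $\pa_t\gamma_1\gamma_1^{-1}$ in $\tilde L_{1t}$ does not contribute to (\ref{minus}). Since $[K^{-1}L_{1t}K]_0=[R]_0+\ell_2-j_\kappa$, we get
\begin{equation}
[\ip{\delta\tilde K\tilde K^{-1}}{\tilde L_{1t}}]_0=\ip{v_1}{\ell_1}+[\ip{\delta KK^{-1}}{L_{1t}}]_0-\ip{v_2}{[R]_0+\ell_2-j_\kappa}.\label{zero}
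\end{equation}
The terms in $\ell_p$ cancel those in (\ref{Theta}). Combining (\ref{res}) with (\ref{plus})--(\ref{zero}) gives
\begin{align}
\Theta_2-\Theta_1+\delta(B_+-B_-)={}&-(\delta KK^{-1},L_{1t})-\ip{v_2}{[R]_0}-\rho_++\rho_-\nonumber\\
&+\ip{v_2}{j_\kappa}-\hf\ip{v_2}{j_{2t}}+\hf\ip{v_1}{j_{1t}}\nonumber\\
&-\big(\varpi(\gamma_2)-\varpi(\gamma_1)\big)(\delta,\pa_t).\label{sum}
\end{align}

Third, insert $v_2=\kappa^{-1}v_1\kappa+v_\kappa$ and $j_{2t}=\kappa^{-1}j_{1t}\kappa+j_\kappa$. The second line of (\ref{sum}) becomes $\Pi(\gamma_1,\kappa)(\delta,\pa_t)+\hf\ip{v_\kappa}{j_\kappa}$. Also, $L_{pt}\in\mathfrak L$ and $KYK^{-1}=X-\delta KK^{-1}$, so (\ref{om}) gives
\[
(Y,R)=\omega(\delta,\pa_t)+\hf\ip{v_\kappa}{j_\kappa}-(\delta KK^{-1},L_{1t}).
\]
Finally, $\delta\,\alpha(\pa_t)=d\alpha(\delta,\pa_t)+\pa_t\,\alpha(\delta)$. By (\ref{alpha}) all the two-forms cancel, and up to a time derivative
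\begin{equation}
\Theta_2-\Theta_1+\delta{\cal L}_D=(Y,R)-\ip{v_2}{[R]_0}-\rho_++\rho_- .\label{master}
\end{equation}

The independent variations are $\delta\chi_{p\pm}$, $v_2\in\lf_0$ and $Y\in\mathfrak L$. Varying $\chi_{p\pm}$ gives $r_\pm=0$, because $r_\pm\in\lf^\parallel$. Varying $v_2$ then gives $[R]_0=0$. Varying $Y$ shows that $R$ has no poles on $S$; the restriction (\ref{sym}) on $Y$ is harmless, since $R$ obeys it too and a test germ can be averaged. So $R$ is regular on the Riemann sphere and vanishes at $0$, which means that $R=0$. Conversely, $R=0$ annihilates (\ref{master}). This proves the claim.

The first two orders of (\ref{darboux}) at $z=\infty$ are
\begin{equation}
\psi_{1+}-\psi_{2+}=[\La,\nu_+],\qquad \ell_1-\ell_2=[\La,\beta_+]+\hf[\nu_+,\psi_{1+}+\psi_{2+}],
\end{equation}
and their mirror images hold at $z=0$. No condition on the gauge fields was imposed. However, (\ref{inv}) with $V_p=L_{pt}$, together with $C_{p+}=0$, gives
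\begin{equation}
A_{1t}=A_{2t}\qquad\text{at }x=0 .\label{At}
\end{equation}

\subsection{Existence of solutions}

Equation (\ref{darboux}) is the time component of a B\"acklund transformation. Take any solution of the bulk equations near $(x,t)=(0,0)$, label it $2$, and choose any $K(0,0)\in M$. Let $\Psi\in\cal F$ solve $(\pa_\pm+L_{2\pm})\Psi=0$ with $\Psi(0,0)=1$. Near the origin there is a unique $a\in\cal F$ such that $K=aK(0,0)\Psi^{-1}\in M$. Define
\[
\gamma_1=\gamma_2\kappa^{-1},\qquad L_{1\pm}=KL_{2\pm}K^{-1}-\pa_\pm KK^{-1}.
\]
Near $S$ we have $L_{1\pm}=-\pa_\pm a\,a^{-1}$, so $L_{1\pm}$ are Laurent polynomials in $z$. Expanding $L_{1\pm}$ at $\infty$ and $\tilde L_{1\pm}$ at $0$ shows that they have the form (\ref{lax}), with
\[
A_{1\pm}=A_{2\pm},\qquad \psi_{1\pm}=\psi_{2\pm}+[\La,\nu_\pm].
\]
They are flat, and (\ref{inv}) and its mirror image give $C_{1\pm}=C_{2\pm}=0$. The fields labelled $1$ therefore solve the bulk equations. Restricting them to $x<0$, and the original fields to $x>0$, gives a local solution of the defect problem. This completes the proof of (A).

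\section{Modified Conserved Charges and Supersymmetry}

The connection $A$ is flat on each half-plane and satisfies (\ref{At}). It can therefore be removed by an $H$-valued gauge transformation that is continuous at $x=0$. Such a transformation conjugates $K$ and preserves (\ref{glue}) and (\ref{darboux}). From now on $A=0$. We consider solutions that are smooth up to the defect. As $|x|\to\infty$, we assume that $\psi_\pm$ tend to zero and $\gamma$ tends to a constant commuting with $\La$, rapidly and with all derivatives.

\subsection{Conserved charges}

We recall the Drinfeld-Sokolov construction in the form used in \cite{hm}. There is a unique series $\Phi=\exp(z^{-1}\chi_++\cdots)$, with exponent in $\lf^\parallel$ and local in the fields, such that
\begin{equation}
\Phi^{-1}(\pa_\pm+L_\pm)\Phi=\pa_\pm-z^{\pm2}\La+h_\pm,\qquad h_\pm=\sum_{n\ge1}z^{-n}h_{\pm,n},\qquad h_{\pm,n}\in\lf^\perp .\label{DS}
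\end{equation}
The $+$ equation is solved recursively by inverting $\ad\La$ on $\lf^\parallel$, and its $z^0$ term vanishes because $C_+=0$. Zero curvature then forces $h_-\in\lf^\perp$, order by order. The connection $h$ is flat and decays at spatial infinity.

At $x=0$ put $k=\Phi_1^{-1}K\Phi_2=\exp\sum_{n\ge1}z^{-n}k_n$. By (\ref{darboux}),
\[
k^{-1}\pa_tk+k^{-1}h_{1t}k-h_{2t}=(z^2+z^{-2})\,k^{-1}[\La,k].
\]
Suppose that $k_n\in\lf^\perp$ for $n<m$. The coefficient of $z^{2-m}$ lies in $\lf^\perp$ on the left and equals $[\La,k_m]\in\lf^\parallel$ on the right, so $k_m\in\lf^\perp$. By induction $k$ commutes with $\La$, and
\begin{equation}
\pa_tk=kh_{2t}-h_{1t}k .\label{keq}
\end{equation}

Let $T_2$ and $T_1$ be the parallel transports of $\pa_x+h_x$ from $+\infty$ to $0$ and from $0$ to $-\infty$. Flatness gives $\pa_tT_1=T_1h_{1t}|_{x=0}$ and $\pa_tT_2=-h_{2t}|_{x=0}T_2$. Hence
\begin{equation}
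T(z)=T_1\,k\,T_2\qquad\text{satisfies}\qquad \pa_tT=0 .\label{T}
\end{equation}
Without the defect, $T_1T_2$ generates the local and non-local charges of the hierarchy \cite{hm}. All of them thus have conserved modifications, and the same holds for the mirror family at $z=0$.

The local charges follow by pairing $\log T$ with a central element $c$ of $\lf^\perp$, which annihilates commutators:
\begin{equation}
{\cal I}_{c,n}=\int_{-\infty}^0\ip{c}{h_{1x,n}}\,dx+\int_0^\infty\ip{c}{h_{2x,n}}\,dx+\ip{c}{k_n}.
\end{equation}
For $c=\La$ and $n=2,6,10,\dots$ these have spins $1,3,5,\dots$. The bulk part $P_+$ of the first one is a light-cone component of the momentum \cite{hm}. The Baker-Campbell-Hausdorff formula gives
\[
k_1=\nu_+-\chi_{1+}+\chi_{2+}=\nu_+^\perp,\qquad \ip{\La}{k_2}=\ip{\La}{\beta_+}-\hf\ip{\La}{[\chi_{1+}+\chi_{2+},\nu_+]+[\chi_{1+},\chi_{2+}]}=B_+ .
\]
The border functions are therefore exactly the corrections needed for energy and momentum. No commutators appear in $\log T$ at order $z^{-1}$, so every component of that coefficient is a local conserved charge. Including the mirror family, we find the conserved quantities
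\begin{equation}
{\cal P}_\pm=P_\pm+B_\pm,\qquad {\cal Q}_\pm=Q_\pm+\nu_\pm^\perp .\label{PQ}
\end{equation}
Here $Q_+=\int h_{x,1}\,dx$ and its mirror image $Q_-$ are the bulk supercharges, integrated over both half-lines. Each has $N=\dim\lf_1^\perp$ components.

\subsection{Supersymmetry}

On each half-plane let $w_p=\exp(z^{-1}q_p+\cdots)$, with exponent in $\lf^\perp$, solve $\pa_\pm w_p=-h_{p\pm}w_p$. By (\ref{keq}) we may choose the integration constants so that $w_1=kw_2$ at $x=0$ for all $t$. For a constant $\epsilon\in\lf_n^\perp$, $n\geq1$, put
\[
Z_p=\Phi_pw_p\,z^n\epsilon\,(\Phi_pw_p)^{-1}=U_p+Z_p^{<},
\]
where $U_p$ is a polynomial in $z$ and $Z_p^<=O(z^{-1})$. Then $\pa_\pm Z_p+[L_{p\pm},Z_p]=0$, and $Z_1K=KZ_2$ at $x=0$. Consider
\begin{equation}
\delta L_{p\pm}=\pa_\pm U_p+[L_{p\pm},U_p],\qquad \delta\gamma_p=\gamma_pU_p(0),\qquad \delta K=KU_2-U_1K .\label{flow}
\end{equation}

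The first two formulas are the bulk symmetries of \cite{sch,hm}, and we recall why they are consistent. Since also $\delta L_\pm=-\pa_\pm Z^<-[L_\pm,Z^<]$, the variation $\delta L_+$ contains only $z^0$ and $z^1$, and $\delta L_-$ only $z^{-1}$ and $z^{-2}$. Both have the form required by (\ref{lax}), with
\[
\delta\psi_+=[\La,Z_{-1}],\qquad \delta\psi_-=-[\La,\gamma U'(0)\gamma^{-1}],
\]
where $Z_{-1}$ is the $z^{-1}$ coefficient of $Z$. Zero curvature is preserved because (\ref{flow}) is a gauge transformation. The constraints $C_\pm=0$ are preserved by (\ref{inv}), because $L$ is transformed by $-Z^<=O(z^{-1})$ and $\tilde L$ by $\gamma(U-U(0))\gamma^{-1}=O(z)$.

At the defect, $\delta K$ has the form (\ref{tan}), and
\[
\delta KK^{-1}=KU_2K^{-1}-U_1=Z_1^<-KZ_2^<K^{-1}
\]
is rational, regular outside $S$ and zero at $\infty$. So $\delta K$ is tangent to $M$. Evaluating it at $z=0$ shows that (\ref{glue}) is preserved, and (\ref{darboux}) is preserved by gauge covariance. Thus \emph{(\ref{flow}) is a symmetry of the full system of bulk and defect equations}.

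The supersymmetries are the case $n=1$, for which
\begin{equation}
U_p=z\epsilon+[\chi_{p+}+q_p,\epsilon],\qquad (q_1-q_2)|_{x=0}=\nu_+^\perp .
\end{equation}
Their mirror images give the other chirality. The term $[q_p,\epsilon]\in\mathfrak h$ is the non-local term already present in the bulk, and it is absent when $H$ is trivial. This completes the proof of (B).

\section{The $N=4$ and $N=8$ Models}

Suppose now that $\lf$ is a matrix superalgebra, possibly divided by scalar matrices in each block, that the form is the supertrace, and that
\begin{equation}
I=2\La\qquad\text{satisfies}\qquad I^2=-1 .\label{I}
\end{equation}
We compute with matrices and identify $-1$ with $1$ in $F$. Condition (\ref{I}) holds in the following models.
\begin{center}
\begin{tabular}{c|c|c|l}
$N$ & $\lf$ & $H$ & model\\ \hline
1 & $osp(2|2)$ & trivial & $N=1$ super sinh-Gordon\\
2 & $psu(1,1|2)$ & trivial & $N=2$ super sinh-Gordon, $AdS_2\times S^2$\\
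4 & $psu(1,1|2)\oplus psu(1,1|2)$ & $U(1)^2$ & $AdS_3\times S^3$\\
8 & $psu(2,2|4)$ & $SU(2)^4$ & $AdS_5\times S^5$
\end{tabular}
\end{center}
For the last three, the grading and $\La$ are those of \cite{gt,gt2,hm}. For the first, take $\Sigma={\rm Ad}\,{\rm diag}(1,-1|i,-i)$ and $I={\rm diag}(i\sigma_2|i\sigma_2)$. In all four cases $\dim\lf_0^\parallel=\dim\lf_3^\parallel=N$.

\subsection{The Darboux matrix}

For $\sigma>0$ take the seed
\begin{equation}
K_0=\Big(\frac{z^2+i\sigma}{z^2-i\sigma}\Big)^{-i\La}=\frac{z^2+\sigma I}{\sqrt{z^4+\sigma^2}},\qquad h_0=I .
\end{equation}
The four points of $S$ are permuted transitively by $z\to iz$. By (\ref{sym}), $\mathfrak L$ is a real form of the algebra of holomorphic germs at one point $s\in S$. The eigenvalues of $\ad(-i\La)$ are $0$ and $\pm1$. Hence $K_0YK_0^{-1}$ is regular exactly when $Y(s)$ has no component in one of the two eigenspaces that span $\lf^\parallel$. Since $\ad\La$ identifies $\lf_j^\parallel$ with $\lf_{j+2}^\parallel$,
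\begin{equation}
\dim M=\hf\dim\lf^\parallel=(\dim\lf_0^\parallel\,|\,\dim\lf_3^\parallel).\label{dim}
\end{equation}

Let $\zeta\in\lf_3^\parallel$. This matrix is nilpotent and anticommutes with $I$. Define
\begin{equation}
\vartheta=\hf\zeta^2,\qquad u=e^{-I\vartheta},\qquad \Delta=\Big(\frac{\sigma\sin\vartheta}{\vartheta}\Big)^{1/2},\qquad f=\zeta\Delta ,
\end{equation}
all of which are polynomials in $\zeta$ and $I$. For odd $m$ we have
\[
[\La,\zeta^m]=I\zeta^m,\qquad [\zeta,I\zeta^m]=-2I\zeta^{m+1},\qquad [I\zeta^2,I\zeta^m]=-2\zeta^{m+2}.
\]
By induction, $\zeta^m\in\lf_{-m}$ for odd $m$, and $I\zeta^m\in\lf_{2-m}$ for all $m$. In particular $f\in\lf_3^\parallel$ and $u\in H$. We claim that an open part of $M$ is parametrized by
\begin{equation}
K=g_+K_\zeta\,g_+^{-1},\qquad K_\zeta=\frac{z^2+zf+\sigma Iu}{\sqrt{z^4+\sigma^2}},\label{K}
\end{equation}
with $g_+$ in the identity component of $G$, modulo $(g_+,\zeta)\sim(g_+h,h^{-1}\zeta h)$ for $h\in H$.

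Let ${\cal E}$ be the Euler vector field in $\zeta$. Then ${\cal E}f=f\vartheta\cot\vartheta$ and ${\cal E}u=-2I\vartheta u$. Using $[If,f]=4\sigma I\sin\vartheta$ and $[If,Iu]=2f\cos\vartheta$, we find
\begin{equation}
{\cal E}K_\zeta=X_{\cal E}K_\zeta-K_\zeta Y_{\cal E},\qquad X_{\cal E}=\hf zI\zeta\Delta^{-1}-I\vartheta,\qquad Y_{\cal E}=\hf zI\zeta\Delta^{-1}+I\vartheta .\label{euler}
\end{equation}
Both $X_{\cal E}$ and $Y_{\cal E}$ lie in $\mathfrak L$ and vanish at $\zeta=0$. Integrating along the ray from $0$ to $\zeta$ gives $K_\zeta=aK_0b^{-1}$, with $a,b\in\cal F$ polynomial in $z$. Hence (\ref{K}) lies in $M$.

Write $\gamma_1=g_-g_+^{-1}$. Then $\tilde K=g_-K_\zeta(Iu)^{-1}g_-^{-1}$, and taking logarithms gives
\begin{align}
\nu_+&=g_+fg_+^{-1},&\beta_+&=\sigma\,g_+I\cos\vartheta\,g_+^{-1},\nonumber\\
\nu_-&=\sigma^{-1}g_-Iuf\,g_-^{-1},&\beta_-&=-\sigma^{-1}g_-I\cos\vartheta\,g_-^{-1}.\label{nubeta}
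\end{align}
The first line shows that (\ref{K}) is an immersion. By (\ref{dim}) its image is open, which proves the claim.

The $N$ bosonic coordinates $g_+H$ are fixed by the bulk fields through $\gamma_1^{-1}\gamma_2=g_+Iu\,g_+^{-1}$. The only additional fields are therefore the $N$ fermions $\zeta$.

\subsection{The defect Lagrangian}

We first compute the restriction $\omega_\zeta$ of $\omega$ to $g_+=1$. There $\kappa=Iu$ and $\kappa^{-1}{\cal E}\kappa=-2I\vartheta$. By (\ref{om}), (\ref{res}) and (\ref{euler}), the terms containing $\kappa^{-1}\delta\kappa$ cancel, and
\[
\omega({\cal E},\delta)=\hf\ip{I\zeta\Delta^{-1}}{\delta f}=\hf\ip{I\zeta}{\delta\zeta}.
\]
The last step uses $\STr\big(I\zeta^{2m}\delta(\zeta^2)\big)=0$. Choose $\varpi$ to be the radial primitive of $\eta$ in exponential coordinates. The homotopy formula for $\zeta\to s\zeta$, together with (\ref{dom}), then gives
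\begin{equation}
\omega_\zeta=\tfrac14\,d\ip{I\zeta}{d\zeta}-\varpi(u).\label{omz}
\end{equation}

For the conjugation vector $X=Y=n\in\lf_0$, formula (\ref{om}) gives $\omega(n,\delta)=-\hf\ip{n}{\kappa^{-1}\delta\kappa+\delta\kappa\,\kappa^{-1}}$. Since $\omega$ is invariant under conjugation, this determines its remaining components:
\begin{equation}
\omega=\omega_\zeta-\Pi(g_+,Iu)-\Pi(g_+Iu,g_+^{-1}).\label{omfull}
\end{equation}

Now make the substitution (\ref{subst}), which reverses the sign of $\psi_{2-}$. With $\tau(g)=I^{-1}gI$, the fields at the defect become
\begin{equation}
\gamma_1=g_-g_+^{-1},\qquad \gamma_2=\tau(g_-)\,u\,g_+^{-1}.\label{param}
\end{equation}
Let $\lambda(g,h)$ be a local one-form on $G\times G$ with $d\lambda(g,h)=\varpi(gh)-\varpi(g)-\varpi(h)-\Pi(g,h)$. It exists by (\ref{pw}) and depends only on $G$. Insert (\ref{omz}) and (\ref{omfull}) into (\ref{alpha}), and use
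\[
\Pi(g,h)+\Pi(gh,g')=\Pi(h,g')+\Pi(g,hg'),\qquad \Pi(\gamma_1,g_+)=-\Pi(g_-,g_+^{-1}).
\]
The result is
\begin{align*}
d\alpha={}&\tfrac14\,d\ip{I\zeta}{d\zeta}+\varpi(\gamma_2)-\varpi(u)-\Pi(\tau(g_-),u)-\Pi(\tau(g_-)u,g_+^{-1})\\
&-\varpi(\gamma_1)+\Pi(g_-,g_+^{-1}).
\end{align*}
Since $\varpi$ is $\tau$-invariant, this is integrated in terms of $\lambda$. With (\ref{B}) and (\ref{nubeta}) we arrive at
\begin{align}
{\cal L}_D={}&\Big[\lambda(\tau(g_-),u)+\lambda(\tau(g_-)u,g_+^{-1})-\lambda(g_-,g_+^{-1})\Big](\pa_t)+\tfrac14\ip{I\zeta}{\pa_t\zeta}\nonumber\\
&+\sigma\ip{\La}{g_+I\cos\vartheta\,g_+^{-1}}+\sigma^{-1}\ip{\La}{g_-I\cos\vartheta\,g_-^{-1}}\nonumber\\
&-\hf\ip{\psi_{1+}+\psi_{2+}}{g_+fg_+^{-1}}+\frac1{2\sigma}\ip{\psi_{1-}-\psi_{2-}}{g_-Iuf\,g_-^{-1}}\nonumber\\
&-\hf\ip{\psi_{1+}}{\chi_{2+}}-\hf\ip{\psi_{1-}}{\chi_{2-}} .\label{final}
\end{align}
For the last two rows of the table, (\ref{param}) and (\ref{final}) define the $N=4$ and $N=8$ defects. By Sect.~IV they preserve all $(4,4)$ and $(8,8)$ supersymmetries, respectively. The defect contributes $(g_+fg_+^{-1})^\perp$ and $\sigma^{-1}(g_-Iuf\,g_-^{-1})^\perp$ to the supercharges.

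\subsection{Reduction to $N=1$ and $N=2$}

In the first two rows $G$ is abelian and $H$ is trivial. Hence $\vartheta=0$, $f=\sqrt\sigma\,\zeta$ and $\varpi=0$. Writing $\gamma_p=e^{\xi_p}$ and $\xi_\pm=\xi_1\pm\xi_2$, we have $g_\pm=e^{\mp\xi_\pm/2}$ and $\lambda(e^a,e^b)=\frac14(\ip{b}{da}-\ip{a}{db})$. The operator $\ad\xi$ exchanges $\lf^\perp$ and $\lf^\parallel$, so only its even powers survive in the fermionic couplings. Equation (\ref{final}) becomes
\begin{align}
{\cal L}_D={}&\tfrac14\big(\ip{\xi_1}{\pa_t\xi_2}-\ip{\xi_2}{\pa_t\xi_1}\big)+\tfrac14\ip{I\zeta}{\pa_t\zeta}-\hf\ip{\psi_{1+}}{\chi_{2+}}-\hf\ip{\psi_{1-}}{\chi_{2-}}\nonumber\\
&-\frac\sigma2\STr e^{\xi_+}-\frac1{2\sigma}\STr e^{\xi_-}-\frac{\sqrt\sigma}2\ip{\psi_{1+}+\psi_{2+}}{\cosh(\hf\ad\xi_+)\,\zeta}\nonumber\\
&+\frac1{2\sqrt\sigma}\ip{\psi_{1-}-\psi_{2-}}{\cosh(\hf\ad\xi_-)\,I\zeta}.
\end{align}
For $N=2$ the matrix $\xi$ has eigenvalues $(\pm\phi\,|\pm\varphi)$. Then $\STr e^\xi=2(\cosh\phi-\cosh\varphi)$, and $(\ad\xi)^2$ has eigenvalues $(\phi\pm\varphi)^2$ on the odd part of $\lf$. The potential terms are therefore proportional to $\cosh\phi_\pm-\cosh\varphi_\pm$, and the two components of $\zeta$ couple through $\cosh\hf(\phi_\pm+\varphi_\pm)$ and $\cosh\hf(\phi_\pm-\varphi_\pm)$. For $N=1$ one has $\varphi=0$, and $\zeta$ has a single component. Up to normalizations and the choice of real form, these are the border functions of \cite{gyz}. This completes the proof of (C).

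\begin{thebibliography}{99}

\bibitem{bcz} P. Bowcock, E. Corrigan and C. Zambon, \emph{Classically integrable field theories with defects}, hep-th/0305022; \emph{Affine Toda field theories with defects}, hep-th/0401020.

\bibitem{cz} E. Corrigan and C. Zambon, \emph{A new class of integrable defects}, arXiv:0908.3126.

\bibitem{bb} R. Bristow and P. Bowcock, \emph{Momentum conserving defects in affine Toda field theories}, arXiv:1612.03002.

\bibitem{bu} P. Bowcock and J. Umpleby, \emph{Defects and dressed boundaries in complex sine-Gordon theory}, arXiv:0805.3668.

\bibitem{gyz} J.F. Gomes, L.H. Ymai and A.H. Zimerman, \emph{Classical integrable $N=1$ and $N=2$ super sinh-Gordon models with jump defects}, arXiv:0708.2407.

\bibitem{gyz2} J.F. Gomes, L.H. Ymai and A.H. Zimerman, hep-th/0601014 and arXiv:0710.1391.

\bibitem{agsz} A.R. Aguirre, J.F. Gomes, N.I. Spano and A.H. Zimerman, arXiv:1412.2579 and arXiv:1504.07978.

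\bibitem{sagz} N.I. Spano, A.R. Aguirre, J.F. Gomes and A.H. Zimerman, \emph{Fusing defect for the $N=2$ super sinh-Gordon model}, arXiv:1602.00582.

\bibitem{gt} M. Grigoriev and A.A. Tseytlin, \emph{Pohlmeyer reduction of $AdS_5\times S^5$ superstring sigma model}, arXiv:0711.0155.

\bibitem{ms} A. Mikhailov and S. Sch\"afer-Nameki, arXiv:0711.0195.

\bibitem{gt2} M. Grigoriev and A.A. Tseytlin, \emph{On reduced models for superstrings on $AdS_n\times S^n$}, arXiv:0806.2623.

\bibitem{bps} I. Bakas, Q-H. Park and H.-J. Shin, \emph{Lagrangian formulation of symmetric space sine-Gordon models}, Phys. Lett. B \textbf{372} (1996) 45.

\bibitem{sch} D.M. Schmidtt, \emph{Supersymmetry flows, semi-symmetric space sine-Gordon models and the Pohlmeyer reduction}, arXiv:1012.4713.

\bibitem{gi} M. Goykhman and E. Ivanov, \emph{Worldsheet supersymmetry of Pohlmeyer-reduced $AdS_n\times S^n$ superstrings}, arXiv:1104.0706.

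\bibitem{hm} T.J. Hollowood and J.L. Miramontes, \emph{The $AdS_5\times S^5$ semi-symmetric space sine-Gordon theory}, arXiv:1104.2429.

\bibitem{sts} M.A. Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. RIMS \textbf{21} (1985) 1237.

\bibitem{tu} C.-L. Terng and K. Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000) 1.

\bibitem{ps} Q-H. Park and H.-J. Shin, \emph{Duality in complex sine-Gordon theory}, hep-th/9506087.

\bibitem{cau} V. Caudrelier, \emph{On a systematic approach to defects in classical integrable field theories}, arXiv:0704.2326.

\bibitem{fsw} J. Fuchs, C. Schweigert and K. Waldorf, \emph{Bi-branes: target space geometry for world sheet topological defects}, hep-th/0703145.

\bibitem{sar} G. Sarkissian, \emph{Defects in $G/H$ coset, $G/G$ topological field theory and discrete Fourier-Mukai transform}, arXiv:1006.5317.

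\bibitem{kli} C. Klim\v{c}\'{\i}k, \emph{Quasi-Hamiltonian bookkeeping of WZNW defects}, arXiv:1304.1372.

\bibitem{amm} A. Alekseev, A. Malkin and E. Meinrenken, \emph{Lie group valued moment maps}, J. Diff. Geom. \textbf{48} (1998) 445.

\bibitem{pw} A.M. Polyakov and P.B. Wiegmann, Phys. Lett. B \textbf{141} (1984) 223.

\bibitem{seg} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press (1986), Ch.~8.

\end{thebibliography}

\end{document}
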